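\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the Lacave--Zlato\v s Theorem\\ on Euler Flows in Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
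Lacave and Zlato\v s proved that in a planar domain whose corners are all convex, the particle trajectories of an Euler flow with bounded vorticity never reach the boundary. As a consequence, the vorticity is carried by the flow, and the solution is unique if its vorticity is initially constant near the boundary. We give a short proof of this theorem. The geometry of the domain enters through one inequality for the Riemann mapping, $|\T'(x)|\,|x-y|\le M|\T(x)-\T(y)|$, which follows from the maximum principle. No corner asymptotics or Sobolev estimates up to the boundary are needed. We also give an explicit version of their counterexample at concave corners.
\end{abstract}

\section{Introduction}

An ideal incompressible fluid in a container $\Omega\subseteq\R^2$ with impermeable walls is described by a velocity $u$ and a pressure $p$ that solve the Euler equations
\begin{equation}\label{euler}
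\partial_t u+(u\cdot\nabla)u=-\nabla p \quad\text{and}\quad \div u=0 \quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega .
\end{equation}
In terms of the vorticity $\omega:=\curl u=\partial_1u_2-\partial_2u_1$, and for bounded simply connected $\Omega$, they take the form
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
Here $\Delta$ is the Dirichlet Laplacian and $\nabla^\perp:=(-\partial_2,\partial_1)$. This note concerns bounded solutions of \eqref{vort} when $\partial\Omega$ has corners.

\subsection{Earlier results}

On smooth domains, Yudovich \cite{Yu} showed that every bounded initial vorticity generates exactly one global solution. Marchioro and Pulvirenti \cite{MP} gave a Lagrangian proof of uniqueness, based on the fact that the velocity is log-Lipschitz. Existence requires no smoothness of $\partial\Omega$, as G\'erard-Varet and Lacave proved \cite{GL1,GL2}. Uniqueness has been extended to domains with acute corners \cite{BDT,LMW,DT}, and to a class of domains without corners that are less regular than $C^{1,1}$ \cite{AN}.

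At an obtuse corner the velocity is in general not log-Lipschitz. This causes no harm as long as the vorticity is constant near the boundary, so one is led to ask whether particles can reach $\partial\Omega$. Lacave \cite{La} showed that they cannot when the vorticity has a sign and the corners are obtuse. Lacave and Zlato\v s \cite{LZ} removed the sign condition for all angles below $\pi$, and showed that it cannot be removed for angles above $\pi$. Han and Zlato\v s \cite{HZ} then extended the positive result to a much larger, essentially optimal, class of domains.

The papers \cite{LZ,HZ} are the closest to this one. Both rest on a long estimate of a singular integral over the unit disc, weighted by the Jacobian of the inverse Riemann mapping. In \cite{LZ} it requires the exact order of this Jacobian at each corner, and a splitting of the disc into several regions. To prove that the vorticity is transported, \cite{LZ} uses $W^{2,p}$ theory in domains with corners and extends the solution to $\R^2$. The proof in \cite{HZ} is local and uses a trace theorem and a superposition principle instead. The argument below needs none of these tools.

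\subsection{Main results}

We work with the domains of \cite{LZ}.

\begin{description}
\item[(H)] $\Omega$ is the interior of a Jordan curve made of finitely many closed $C^{1,\alpha}$ arcs, with $\alpha\in(0,1]$. Consecutive arcs meet at interior angles $\theta_1,\dots,\theta_N\in(0,2\pi]$.
\end{description}

A \emph{global weak solution} (in the Yudovich class) with initial vorticity $\omega_0\in L^\infty(\Omega)$ is a pair
\[
u\in L^\infty((0,\infty);L^2(\Omega)),\qquad \omega=\curl u\in L^\infty((0,\infty)\times\Omega)
\]
such that $u(t,\cdot)$ is orthogonal to $\nabla H^1(\Omega)$ for a.e.\ $t$, and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,dt=-\int_\Omega\omega_0\,\varphi(0,\cdot)\,dx\qquad\forall\varphi\in C_c^\infty([0,\infty)\times\Omega).
\end{equation}
This is equivalent to the weak form of \eqref{euler}, and the conditions on $u$ amount to $u=\nabla^\perp\Delta^{-1}\omega$ (see \cite{GL1} and \cite[Remark 1.2]{GL2}). The velocity is log-Lipschitz on compact subsets of $\Omega$. Hence for each $x\in\Omega$ the problem
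\begin{equation}\label{ode}
\frac d{dt}X(t,x)=u(t,X(t,x)),\qquad X(0,x)=x
\end{equation}
has a unique solution in $\Omega$ on a maximal interval $[0,t(x))$.

\begin{theorem}[\cite{LZ,HZ}]\label{main1}
Suppose that {\rm(H)} holds and that $\theta_k\le\pi$ for all $k$. Then every global weak solution has the following properties.

\smallskip\noindent{\rm(i)} We have $t(x)=\infty$ for all $x\in\Omega$.

\smallskip\noindent{\rm(ii)} After modification on a null set, $u$ is continuous on $[0,\infty)\times\Omega$ and \eqref{ode} holds at every $(t,x)$. For every $t\ge0$, the map $X(t,\cdot)$ is an area-preserving homeomorphism of $\Omega$, and $\omega(t,\cdot)=\omega_0\circ X(t,\cdot)^{-1}$.

\smallskip\noindent{\rm(iii)} If $\omega_0-a$ has compact support in $\Omega$ for some $a\in\R$, then so does $\omega(t,\cdot)-a$ for every $t\ge 0$, and no other global weak solution has initial vorticity $\omega_0$.
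\end{theorem}

\noindent{\it Remarks.}
1. This is Theorem 1.1 of \cite{LZ}, without the assumption $\alpha=1$ made there in (ii) and (iii). That assumption was first removed in \cite{HZ}, so our contribution is the proof and not the statement.

\smallskip
2. We use (H) only through the properties \eqref{G1} and \eqref{G2} below. The proof therefore applies to all bounded convex domains as well. It does not cover the whole class treated in \cite{HZ}.

\smallskip
The identity behind Theorem~\ref{main1} also gives a quick proof of the second theorem of \cite{LZ}.

\begin{theorem}[\cite{LZ}]\label{main2}
Let $\theta\in(\pi,2\pi]$. There is a domain satisfying {\rm(H)}, whose boundary is $C^\infty$ apart from a single corner of angle $\theta$, that carries global weak solutions with the following property. The support of $\omega_0$ is a compact subset of $\Omega$, and infinitely many of its points are brought to the corner in finite time.
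\end{theorem}

Section~\ref{sec2} contains the inequality for the Riemann mapping, which is the key to the simplification, and some standard interior estimates. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec3} and~\ref{sec4}. A barrier argument used in Section~\ref{sec2} is given in Appendix~\ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{The Riemann mapping and the Biot--Savart law}

We identify $\R^2$ with $\C$. Let $\Omega$ be a Jordan domain and let $\T$ map it conformally onto the unit disc $D$. By Carath\'eodory's theorem \cite[Theorem 2.6]{Po}, $\T$ extends to a homeomorphism $\overline\Omega\to\overline D$. Throughout, we abbreviate
\[
\zeta:=\T(x),\qquad z:=\T(y).
\]
The Green's function of $\Omega$ is $G(x,y)=\frac1{2\pi}\ln\big|\frac{\zeta-z}{1-\bar z\zeta}\big|$, and $u=\int_\Omega K(\cdot,y)\omega(y)\,dy$ with $K:=\nabla_x^\perp G$. The complex conjugate of $\nabla^\perp\Re F$ is $-iF'$ for holomorphic $F$, so the Biot--Savart law is
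\begin{equation}\label{BS}
\overline{u(x)}=\frac{-i\,\T'(x)}{2\pi}\int_\Omega\frac{1-|z|^2}{(\zeta-z)(1-\bar z\zeta)}\,\omega(y)\,dy .
\end{equation}

For the rest of this subsection, $\Omega$ is as in Theorem~\ref{main1}, and constants depend only on $\Omega$ and $\T$. Let $\gamma:\R/\ell\mathbb Z\to\partial\Omega$ be an arclength parametrization. There are a constant $A$ and unit vectors $\nu_p$, for $p\in\partial\Omega$, such that
\begin{align}
|s-s'|&\le A|\gamma(s)-\gamma(s')| &&\text{whenever } |s-s'|\le\ell/2,\label{G1}\\
(y-p)\cdot\nu_p&\ge-A|y-p|^{1+\alpha} &&\text{for all } p\in\partial\Omega,\ y\in\overline\Omega.\label{G2}
\end{align}
Indeed, take any boundary point as the origin and the inner bisector there as the vertical axis. Near this point, $\Omega$ is the region above the graph of $g(s)+c|s|$ with $g\in C^{1,\alpha}$, and $c\ge0$ because the angle is at most $\pi$. The graph is Lipschitz, which gives \eqref{G1} locally. Taylor's formula for $g$ and convexity of $c|s|$ give \eqref{G2} locally. Both inequalities then hold globally by compactness, after increasing $A$.

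\begin{proposition}\label{key}
There is $M$ such that for all $x\in\Omega$ and $y\in\overline\Omega$,
\begin{equation}\label{star}
|\T'(x)|\,|x-y|\le M\,|\T(x)-\T(y)| .
\end{equation}
In particular, $\T'$ is bounded.
\end{proposition}

The proof uses the following consequence of \eqref{G2}, which is established in Appendix~\ref{app}.

\begin{lemma}\label{barrier}
There is $C$ with the following property. If $I\subseteq\partial\Omega$ is a closed arc and $v:\Omega\to[0,1]$ is a harmonic function that tends to $0$ at each point of $\partial\Omega\setminus I$, then $|\nabla v(x)|\le C/\dist(x,I)$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $x\in\Omega$. Since $\T$ is injective, the function $y\mapsto(x-y)/(\T(x)-\T(y))$ is holomorphic in $\Omega$ and continuous on $\overline\Omega$. By the maximum principle, it suffices to prove \eqref{star} for a boundary point $y=\gamma(s)$.

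Consider the two arcs $I_\pm:=\gamma(s\pm[0,\ell/4])$ issuing from $y$, and let $p_\pm=\gamma(s\pm s_\pm)$ be a point of $I_\pm$ nearest to $x$. By \eqref{G1},
\[
|y-p_+|\le s_++s_-\le A|p_+-p_-|\le A\big(|x-p_+|+|x-p_-|\big).
\]
Hence one of the two arcs, call it $I$, satisfies $|x-y|\le(2A+1)\dist(x,I)$. Let $z'$ be the image under $\T$ of its other endpoint. As $\T\circ\gamma$ is continuous and injective on $\R/\ell\mathbb Z$, we have $|z-z'|\ge c_0$ for some $c_0>0$ independent of $s$.

Let $v$ be the harmonic measure of $I$. Up to a sign and an additive constant, $v=\frac1\pi\arg\frac{\T-z'}{\T-z}$. Lemma~\ref{barrier} and $|\zeta-z'|\le2$ now yield
\[
\frac{c_0\,|\T'(x)|}{2\pi|\zeta-z|}\le\frac{|\T'(x)|\,|z-z'|}{\pi|\zeta-z|\,|\zeta-z'|}=|\nabla v(x)|\le\frac{C}{\dist(x,I)}\le\frac{C(2A+1)}{|x-y|},
\]
which is \eqref{star}. To bound $\T'(x)$, apply \eqref{star} to some $y$ with $|x-y|\ge\frac12\diam\Omega$.
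\end{proof}

\subsection{Particle trajectories and the approach of \cite{LZ}}\label{sec22}

The facts in this subsection are standard and hold in any Jordan domain. Let $\mu(r):=r\ln(e+1/r)$ and $\mu(0):=0$. This function is increasing and concave, and $\int_0^1dr/\mu(r)=\infty$. Polar coordinates give
\begin{equation}\label{log}
\int_\Omega\frac{r\,dy}{|x-y|\,(|x-y|+r)}\le2\pi r\ln\Big(1+\frac{\diam\Omega}{r}\Big)\le C\mu(r)\qquad\forall x\in\Omega,\ r>0 .
\end{equation}

\begin{lemma}\label{interior}
For each compact $Q\subseteq\Omega$ there is $C_Q$ such that
\begin{equation}\label{kernel}
\int_\Omega|K(x,y)-K(x',y)|\,dy+\int_Q|K(y,x)-K(y,x')|\,dy\le C_Q\,\mu(|x-x'|)\qquad\forall x,x'\in Q .
\end{equation}
Moreover, $u=\nabla^\perp\Delta^{-1}\omega$ satisfies $\|u\|_{L^\infty(Q)}+\|\nabla u\|_{L^2(Q)}\le C_Q\|\omega\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By the formula for $G$, the function $H(x,y):=G(x,y)-\frac1{2\pi}\ln|x-y|$ is smooth on $\Omega\times\Omega$, continuous on $\Omega\times\overline\Omega$, and harmonic in $x$. So each of its $x$-derivatives is bounded on $Q\times\Omega$ for every compact $Q\subseteq\Omega$, and the contribution of $H$ obeys all the stated bounds.

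The remaining part of $K$ is $k(x-y)$, with $k(x):=x^\perp/(2\pi|x|^2)$. Its contribution to $u$ is bounded because $k\in L^1_{\rm loc}$, and has gradient in $L^2$ by Plancherel's theorem. With $r:=|x-x'|$ we have
\[
|k(x-y)-k(x'-y)|=\frac{r}{2\pi|x-y|\,|x'-y|}.
\]
Where $|x'-y|\ge|x-y|$ we have $3|x'-y|\ge|x-y|+r$, so \eqref{log} applies. The other half of $\Omega$ is treated symmetrically.
\end{proof}

Now let $(u,\omega)$ be a global weak solution. By \eqref{weak}, each $\varphi\in C_c^\infty(\Omega)$ satisfies
\begin{equation}\label{weak2}
\int_\Omega\omega(t,\cdot)\varphi\,dx=\int_\Omega\omega_0\varphi\,dx+\int_0^t\!\!\int_\Omega\omega\,u\cdot\nabla\varphi\,dx\,ds
\end{equation}
for a.e.\ $t$. Since $\omega$ is bounded, we can modify it on a null set of times so that $t\mapsto\omega(t,\cdot)$ is weak-$*$ continuous in $L^\infty(\Omega)$ and \eqref{weak2} holds for all $t\ge0$. We always use this representative, and define $u$ by \eqref{BS}. By \eqref{kernel}, the map $x\mapsto K(x,\cdot)$ is continuous into $L^1(\Omega)$. Hence $u$ is continuous on $[0,\infty)\times\Omega$, and it has modulus of continuity $C\mu$ in $x$ on each compact subset of $\Omega$.

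We recall two classical facts (see \cite[Chapter 2]{MP} and \cite[Section 8.2]{MB}). The first is Osgood's lemma: a continuous $\eta\ge0$ with $\eta(t)\le C\int_0^t\mu(\eta(s))\,ds$ vanishes identically. The second concerns a bounded, continuous, divergence-free field on $[0,\infty)\times\R^2$ with modulus of continuity $C\mu$ in $x$. Such a field has a unique trajectory through each point, and its flow consists of area-preserving homeomorphisms.

The second fact applies to $\nabla^\perp(\chi\Delta^{-1}\omega)$ for any $\chi\in C_c^\infty(\Omega)$, and this field equals $u$ on the interior of $\{\chi=1\}$. It follows that $u$ has a unique $C^1$ trajectory through each point of $[0,\infty)\times\Omega$, which can be continued in both time directions unless it tends to $\partial\Omega$.

To exclude this, Lacave and Zlato\v s differentiate $\ln(1-|\T|)$ along a trajectory, in the spirit of the Lyapunov functions of \cite{Ma,La}. We use essentially the same function and the same formula for its derivative. They then transfer the resulting integral to $D$, which introduces the factor $|\T'(y)|^{-2}$ and calls for two-sided bounds on $\T'$. We leave the integral on $\Omega$, where the one-sided bound \eqref{star} reduces it to \eqref{log}.

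\section{Control of trajectories when the corners are convex}\label{sec3}

\subsection{The Lyapunov function and the proof of Theorem~\ref{main1}(i)}

Let $h:=1-|\T|^2$. Then $u\cdot\nabla h=-2\Re\big(\zeta\,\overline{\T'}\,\bar u\big)$. Since
\[
\Im\big[\zeta(\bar\zeta-\bar z)(1-z\bar\zeta)\big]=(1-|\zeta|^2)\Im(z\bar\zeta),
\]
formula \eqref{BS} gives, in any Jordan domain,
\begin{equation}\label{identity}
u\cdot\nabla h\,(t,x)=-\frac{h(x)\,|\T'(x)|^2}{\pi}\int_\Omega\frac{(1-|z|^2)\Im(z\bar\zeta)}{|\zeta-z|^2\,|1-\bar z\zeta|^2}\,\omega(t,y)\,dy .
\end{equation}
We have $|\Im(z\bar\zeta)|=|\Im((z-\zeta)\bar\zeta)|\le|\zeta-z|$ and $1-|z|^2\le2(1-|z|)\le2|1-\bar z\zeta|$. Therefore
\[
|u\cdot\nabla h|\le\frac2\pi\,\|\omega\|_{L^\infty}\,h(x)\int_\Omega\frac{|\T'(x)|}{|\zeta-z|}\cdot\frac{|\T'(x)|}{|1-\bar z\zeta|}\,dy .
\]
By Proposition~\ref{key}, the first factor in the integral is at most $M/|x-y|$. The second is at most $C/(|x-y|+h(x))$, because $|1-\bar z\zeta|\ge|\zeta-z|$, $|1-\bar z\zeta|\ge h(x)/2$, and $\T'$ is bounded. So \eqref{log} yields
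\[
|u\cdot\nabla h|\le C\|\omega\|_{L^\infty}\,\mu(h).
\]
Along any trajectory, $L:=1-\ln h\ge1$ thus satisfies $|L'|\le C\|\omega\|_{L^\infty}\ln(e+1/h)\le 2C\|\omega\|_{L^\infty}L$. Hence
\begin{equation}\label{double}
L(t)\le L(s)\,e^{2C\|\omega\|_{L^\infty}|t-s|}
\end{equation}
for any two times $s,t$ at which the trajectory is defined. The sublevel sets of $1-\ln h$ are compact subsets of $\Omega$, so every trajectory extends to all of $[0,\infty)$. This proves Theorem~\ref{main1}(i).

\subsection{Transport of vorticity and the proofs of Theorem~\ref{main1}(ii,iii)}

From here on only interior estimates are needed, and constants may depend on the solutions and compact sets at hand.

Fix $\tau>0$ and a compact $Q\subseteq\Omega$. By \eqref{double}, the set $X([0,\tau]\times Q)$ lies in a compact $Q'\subseteq\Omega$. So on $[0,\tau]\times Q$, the map $X$ agrees with the flow of $\nabla^\perp(\chi\Delta^{-1}\omega)$ for any $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Q'$. Also, $X(t,\cdot)$ is onto $\Omega$, since all trajectories extend back to time $0$. Thus $X(t,\cdot)$ is an area-preserving homeomorphism of $\Omega$. Continuity of $u$ and the pointwise validity of \eqref{ode} were obtained in Section~\ref{sec22}.

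\bigskip
\noindent{\bf Step 1: The vorticity is constant along trajectories.}

We use the commutator argument of DiPerna and Lions \cite{DL} on $Q'$. Let $\rho_\eps$ be a standard mollifier supported in $B(0,\eps)$, with $2\eps<\dist(Q',\partial\Omega)$, and let $\omega_\eps:=\rho_\eps*\omega$. By \eqref{weak2} and continuity of $u$, the function $\omega_\eps$ is $C^1$ in $(t,x)$ for $x$ near $Q'$, and
\[
r_\eps:=\partial_t\omega_\eps+u\cdot\nabla\omega_\eps=\int\nabla\rho_\eps(\xi)\cdot\big(u(t,x)-u(t,x-\xi)\big)\,\omega(t,x-\xi)\,d\xi .
\]
As $\div u=0$, we may replace the last factor by $\omega(t,x-\xi)-\omega(t,x)$. The Cauchy--Schwarz inequality and the bound on $\nabla u$ in Lemma~\ref{interior} then give
\[
\|r_\eps(t,\cdot)\|_{L^1(Q')}\le C\sup_{|\xi|\le\eps}\|\omega(t,\cdot-\xi)-\omega(t,\cdot)\|_{L^2(Q')} .
\]
The right-hand side is bounded uniformly in $t$ and $\eps$, and tends to $0$ with $\eps$ for each $t$. We integrate $r_\eps$ along trajectories and use that the flow preserves area. For every $t\le\tau$, this gives
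\[
\int_Q|\omega_\eps(t,X(t,x))-\omega_\eps(0,x)|\,dx\le\int_0^t\|r_\eps(s,\cdot)\|_{L^1(Q')}\,ds\longrightarrow0\qquad\text{as }\eps\to0 .
\]
Since $\omega_\eps(s,\cdot)\to\omega(s,\cdot)$ in $L^1(Q')$ for each $s$, we get $\omega(t,X(t,\cdot))=\omega_0$ a.e.\ on $Q$. As $Q$ and $\tau$ were arbitrary, Theorem~\ref{main1}(ii) follows.

\bigskip
\noindent{\bf Step 2: Uniqueness.}

This is the argument of Marchioro and Pulvirenti \cite{MP}, applied to $\omega-a$ as in \cite{LZ}. Let $S:=\supp(\omega_0-a)$. By (ii), $\supp(\omega(t,\cdot)-a)=X(t,S)$, which is a compact subset of $\Omega$.

Let $(\tilde u,\tilde\omega)$ be another solution with initial vorticity $\omega_0$, and let $\tilde X$ be its flow. Parts (i) and (ii) apply to it too. Fix $\tau>0$ and a compact $Q\subseteq\Omega$ containing both $X([0,\tau]\times S)$ and $\tilde X([0,\tau]\times S)$. Writing $\omega-\tilde\omega=(\omega-a)-(\tilde\omega-a)$ and changing variables, we find
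\begin{equation}\label{diff}
(u-\tilde u)(t,x)=\int_S\big[K(x,X(t,y))-K(x,\tilde X(t,y))\big]\,(\omega_0(y)-a)\,dy .
\end{equation}
If $|S|=0$, we are done. Otherwise let $\eta(t):=|S|^{-1}\int_S|X-\tilde X|\,dx$. For $t\le\tau$ we have
\[
\int_S|u(t,X)-\tilde u(t,\tilde X)|\,dx\le\int_S|u(t,X)-u(t,\tilde X)|\,dx+\int_Q|u-\tilde u|\,dx\le C\int_S\mu(|X-\tilde X|)\,dx .
\]
The first inequality holds because $\tilde X$ preserves area, and the second follows from \eqref{kernel} and \eqref{diff}. By Jensen's inequality, $\eta(t)\le C\int_0^t\mu(\eta(s))\,ds$. Osgood's lemma gives $\eta\equiv0$ on $[0,\tau]$, and then $u=\tilde u$ by \eqref{diff}. This completes the proof of Theorem~\ref{main1}.

\section{Trajectories that reach a concave corner}\label{sec4}

We prove Theorem~\ref{main2}. As in \cite{KZ,LZ}, the vorticity will be odd in $x_2$. We choose a domain whose Riemann mapping is explicit, so that the result can be read off from \eqref{identity}.

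Let $\kappa:=\theta/\pi\in(1,2]$ and
\[
\Omega:=\{(1+\zeta)^\kappa:\zeta\in D\},\qquad\T(x)=x^{1/\kappa}-1 .
\]
This is a Jordan domain, symmetric about the real axis, and its boundary is smooth away from $0$. Near $0$ the boundary consists of the two arcs $r\mapsto r\exp\big(\pm i\kappa\arccos(\tfrac12r^{1/\kappa})\big)$, $r\ge0$. Their derivatives are smooth functions of $r^{1/\kappa}$ and equal $e^{\pm i\theta/2}$ at $r=0$. So $\Omega$ satisfies (H) with $\alpha=1/\kappa$ and one corner of angle $\theta$. Its upper half $\Omega^+$ has angles $\theta/2\le\pi$ and $\pi/2$, so Theorem~\ref{main1} applies to $\Omega^+$.

Let $B$ be any closed disc in $\Omega$ centered at $1$, and let $\omega_0:=-\sgn(x_2)\mathbf 1_B$. By \cite[Theorem 1]{GL1}, every bounded initial vorticity on a bounded simply connected domain generates a global weak solution. Take one on $\Omega^+$ with initial vorticity $\omega_0|_{\Omega^+}$, and let $X^+$ be its flow. Extend its vorticity $\omega$ to $\Omega$ as an odd function of $x_2$. The odd extension of its stream function is then $\Delta^{-1}\omega$ on $\Omega$. Hence $u:=\nabla^\perp\Delta^{-1}\omega$ extends the velocity from $\Omega^+$, with $u_1$ even and $u_2$ odd in $x_2$, and it is bounded on compact subsets of $\Omega$. For $\varphi\in C_c^\infty([0,\infty)\times\Omega)$, Theorem~\ref{main1}(ii) gives
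\[
\int_0^\infty\!\!\int_{\Omega^+}\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,dt=\int_{\Omega^+}\omega_0(x)\int_0^\infty\frac d{dt}\varphi(t,X^+(t,x))\,dt\,dx=-\int_{\Omega^+}\omega_0\,\varphi(0,\cdot)\,dx .
\]
The same holds on the lower half by symmetry, so $(u,\omega)$ is a global weak solution on $\Omega$.

By Theorem~\ref{main1}(ii) again, $\omega(t,y)\Im z\le0$, and $|\omega(t,\cdot)|$ is the indicator of a set of area $|B|$. Since $(1-|z|^2)|\Im z|>0$ for a.e.\ $y\in\Omega$, there is $c>0$ such that
\[
\int_\Omega(1-|z|^2)\,|\Im z|\,|\omega(t,y)|\,dy\ge c\qquad\forall t\ge0 .
\]
Now take any $x\in B\cap(0,1)$. Its trajectory stays on the real axis, where $u_2=0$, and $\zeta(t):=\T(X(t,x))$ starts in $(-1,0)$. While $\zeta<0$, the integrand in \eqref{identity} is nonnegative and its denominator is at most $16$. So $h=1-\zeta^2$ satisfies
\[
\frac{dh}{dt}\le-\frac{c}{16\pi}\,|\zeta|\,h\,|\T'(X(t,x))|^2 .
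\]
In particular, $\zeta$ decreases, and $|\zeta|\ge|\zeta(0)|$. Also $|\T'|=\kappa^{-1}(1+\zeta)^{1-\kappa}\ge\kappa^{-1}h^{1-\kappa}$, because $1+\zeta\le h$. Thus $\frac d{dt}h^{2\kappa-2}$ is bounded above by a negative constant. It follows that $t(x)<\infty$ and that $X(t,x)\to0$ as $t\to t(x)$, which proves Theorem~\ref{main2}.

\appendix
\section{Proof of Lemma~\ref{barrier}}\label{app}

Estimates of this type are classical (compare \cite{Wi}), and we give the short barrier argument. Let $d:=\dist(x,\partial\Omega)$. As $v$ is nonnegative and harmonic in $B(x,d)$, we have $|\nabla v(x)|\le2v(x)/d$. It therefore suffices to prove that
\begin{equation}\label{goal}
v(x)\le\frac{Cd}{\dist(x,I)} .
\end{equation}

The barrier is $b(w):=\Re\big(w-\tfrac12w^{1+\alpha}\big)$, with the principal branch of the power. The function $g(\vartheta):=\cos\vartheta-\frac12\cos((1+\alpha)\vartheta)$ is positive on $[-\frac\pi2,\frac\pi2]$, since $\cos((1+\alpha)\vartheta)\le\cos\vartheta$ there and $g(\pm\frac\pi2)=\frac12\sin\frac{\alpha\pi}2$. So there is $\eps\in(0,1)$ such that $g(\vartheta)\ge2\eps$ whenever $|\vartheta|\le\pi$ and $\cos\vartheta\ge-\eps$. The set
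\[
W:=\{w:\ |w|\le1,\ \Re w\ge-\eps|w|^{1+\alpha}\}
\]
avoids the branch cut $(-\infty,0)$. If $0\ne w=re^{i\vartheta}\in W$, then $\cos\vartheta\ge-\eps$ and $r^{-\alpha}\cos\vartheta\ge\cos\vartheta-\eps$ (consider the two signs of $\cos\vartheta$). Hence
\begin{equation}\label{b}
b(w)\ge r^{1+\alpha}\big(g(\vartheta)-\eps\big)\ge\eps|w|^{1+\alpha}\qquad\text{on }W .
\end{equation}

Fix $\lambda\in(0,\frac12]$ with $A(\lambda\diam\Omega)^\alpha\le\eps$, and let $R:=\lambda\dist(x,I)$. If $d\ge R$, then \eqref{goal} follows from $v\le1$. Otherwise let $p\in\partial\Omega$ be nearest to $x$, and let $U:=\Omega\cap B(p,R)$. Then $x\in U$, and $\overline U$ does not meet $I$ because $d+R<\dist(x,I)$. By \eqref{G2}, the map $w(y):=(y-p)\overline{\nu_p}/R$ sends $\overline U$ into $W$.

At each point of $\partial U$, either $v=0$ or $|w|=1$. So \eqref{b} shows that $\eps v\le b\circ w$ on $\partial U$, and the maximum principle gives the same inequality in $U$. In particular,
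\[
\eps\,v(x)\le b(w(x))\le\tfrac32|w(x)|=\frac{3d}{2\lambda\dist(x,I)},
\]
which is \eqref{goal}. \qed

\begin{thebibliography}{99}

\bibitem{AN}
S.~Agrawal and A.~R. Nahmod.
Uniqueness of the 2D Euler equation on rough domains.
{\em J. Eur. Math. Soc.}, 2025. arXiv:2308.12926.

\bibitem{BDT}
C.~Bardos, F.~Di~Plinio, and R.~Temam.
The Euler equations in planar nonsmooth convex domains.
{\em J. Math. Anal. Appl.}, 407(1):69--89, 2013.

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math.}, 98(3):511--547, 1989.

\bibitem{DT}
F.~Di~Plinio and R.~Temam.
Grisvard's shift theorem near $L^\infty$ and Yudovich theory on polygonal domains.
{\em SIAM J. Math. Anal.}, 47(1):159--178, 2015.

\bibitem{GL1}
D.~G\'erard-Varet and C.~Lacave.
The two-dimensional Euler equations on singular domains.
{\em Arch. Ration. Mech. Anal.}, 209(1):131--170, 2013.

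\bibitem{GL2}
D.~G\'erard-Varet and C.~Lacave.
The two dimensional Euler equations on singular exterior domains.
{\em Arch. Ration. Mech. Anal.}, 218(3):1609--1631, 2015.

\bibitem{HZ}
Z.~Han and A.~Zlato\v s.
Euler equations on general planar domains.
{\em Ann. PDE}, 7, 2021. arXiv:2002.05092.

\bibitem{KZ}
A.~Kiselev and A.~Zlato\v s.
Blow up for the 2D Euler equation on some bounded domains.
{\em J. Differential Equations}, 259(7):3490--3494, 2015.

\bibitem{La}
C.~Lacave.
Uniqueness for two-dimensional incompressible ideal flow on singular domains.
{\em SIAM J. Math. Anal.}, 47(2):1615--1664, 2015.

\bibitem{LMW}
C.~Lacave, E.~Miot, and C.~Wang.
Uniqueness for the two-dimensional Euler equations on domains with corners.
{\em Indiana Univ. Math. J.}, 63(6):1725--1756, 2014.

\bibitem{LZ}
C.~Lacave and A.~Zlato\v s.
The Euler equations in planar domains with corners.
{\em Arch. Ration. Mech. Anal.}, 234:57--79, 2019. arXiv:1811.02704.

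\bibitem{MB}
A.~J. Majda and A.~L. Bertozzi.
{\em Vorticity and incompressible flow}.
Cambridge University Press, 2002.

\bibitem{Ma}
C.~Marchioro.
On the Euler equations with a singular external velocity field.
{\em Rend. Sem. Mat. Univ. Padova}, 84:61--69, 1990.

\bibitem{MP}
C.~Marchioro and M.~Pulvirenti.
{\em Mathematical theory of incompressible nonviscous fluids}.
Springer-Verlag, New York, 1994.

\bibitem{Po}
C.~Pommerenke.
{\em Boundary behaviour of conformal maps}.
Springer-Verlag, Berlin, 1992.

\bibitem{Wi}
K.-O. Widman.
Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations.
{\em Math. Scand.}, 21:17--37, 1967.

\bibitem{Yu}
V.~I. Yudovich.
Non-stationary flows of an ideal incompressible fluid.
{\em Zh. Vychisl. Mat. i Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}
\end{document}
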